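\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\pO}{\partial\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\title{Doubling of Parabolic Measure for Operators\\ with Large Singular Drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider parabolic operators in divergence form above a Lip$(1,1/2)$ graph. The coefficients are measurable, and the drift is bounded by an arbitrary constant divided by the distance to the boundary. We prove that parabolic measure is doubling whenever it satisfies Bourgain's lower bound. This answers a question left by the 2001 memoir of Hofmann and Lewis and recorded as open by Hofmann in 2025. Doubling persists when a drift of BMO type is added, whatever its norm and without a pointwise estimate. As an application, the operators with large Carleson drifts studied by Hofmann and Lewis have doubling parabolic measures in the Muckenhoupt class $A_\infty$. Finally we show by an example that the lower bound cannot be omitted.
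\end{abstract}

\section*{Introduction}

The \emph{parabolic measure} $\om^X$ of a domain in space and time is the law of the point at which a diffusion started at $X$ leaves the domain. Much of the boundary theory of parabolic equations rests on its \emph{doubling property}
\[
\om^X(\Delta_{2r})\le C\,\om^X(\Delta_r),
\]
where $\Delta_r$ and $\Delta_{2r}$ are concentric surface balls lying well before the pole $X$. For equations without lower order terms, doubling was proved by Fabes, Garofalo and Salsa \cite{FGS} for coefficients independent of time. Fabes and Safonov \cite{FS} and Safonov and Yuan \cite{SY} treated time dependent coefficients, and Nystr\"om \cite{Ny} treated moving boundaries.

Flattening a rough moving boundary produces a first order term. One arrives at operators
\[
\partial_t-\dv(A\nabla)+b\cdot\nabla,\qquad |b|\le M/\delta,
\]
where $\delta$ is the distance to the boundary. Such a drift does not become small under rescaling. Hofmann and Lewis \cite{HL} showed that solvability of the Dirichlet problem in some $L^p$ survives the addition of a drift satisfying a Carleson measure condition of any size. For large drifts, however, they obtained doubling only in the elliptic case \cite[Ch.~III, Lemma 4.3]{HL}. Their argument starts from Bourgain's lower bound, or \emph{ampleness}: a fixed fraction of $\om^X$ lies within distance $C\delta(X)$ of $X$. Hofmann \cite{Ho} recently extended the elliptic results to one-sided chord-arc domains; see also \cite{MP} for divergence free drifts. In a footnote to the introduction of \cite{Ho} he records that doubling of parabolic measure remains open, even if ampleness is assumed.

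The difficulty comes from the direction of time. The ball $\Delta_{2r}$ reaches later times than $\Delta_r$, so Harnack's inequality for the Green function points the wrong way. The usual remedy is a backward Harnack inequality for the adjoint equation. But the adjoint of an operator with drift does not annihilate constants.

In this paper we answer the question affirmatively, and we prove more. To an operator with ample parabolic measure we may add any drift $B$ for which $|B|^2$ has a bounded potential. The measure remains doubling, with a constant that depends on no pointwise bound for $B$. We then show that the Carleson drifts of \cite{HL} are of this kind. For them, $L^p$ solvability alone gives the weak-$A_\infty$ property. We obtain doubling and the full $A_\infty$ property, above any Lip$(1,1/2)$ graph.

Our treatment of large drifts comes from the work of Ankirchner, Imkeller and dos Reis \cite{AIR} on quadratic backward stochastic differential equations. They meet linear equations with an unbounded first order coefficient whose stochastic integral is a BMO martingale. They prove their estimates under a measure that removes this coefficient. The reverse H\"older inequality for stochastic exponentials \cite{Ka} then brings the estimates back, at the price of a power. A bounded potential for $|B|^2$ is the analytic form of their BMO condition, and we proceed in the same way.

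Losing a power would destroy the doubling inequality itself, which compares two very small numbers. We therefore derive it from two estimates that tolerate such a loss. One is a polynomial lower bound, with any exponent. The other says that subsolutions are small on thin sets. Playing such estimates against each other is the box argument of Bass and Burdzy \cite{BB} and Aikawa \cite{Ai}. It also underlies \cite{DS}, and our outward iteration is close in spirit to \cite{SY}, where the adjoint equation is likewise avoided. The new points are that ampleness alone yields the estimate on thin sets, by counting disjoint pieces of the boundary, and that the whole scheme is stable under BMO drifts.

Section \ref{s:pre} contains notation and the classical facts we use, and Section \ref{s:main} states the main results. Sections \ref{s:bmo}, \ref{s:thin} and \ref{s:lower} provide the a priori estimates. They are combined in Section \ref{s:proof} to prove doubling. Section \ref{s:carleson} deals with Carleson drifts and ends with the counterexample.

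\section{Preliminaries}\label{s:pre}

Let $n\ge1$. Points of $\R^n\times\R$ are written $X=(x,t)=(x',x_n,t)$, or $X=(x_X,t_X)$ when several occur together. We use the metric
\[
d(X,Y)=\max\{|x_X-x_Y|,\ |t_X-t_Y|^{1/2}\},
\]
whose open balls are the cylinders $Q_r(X)$. We set $Q_r^-(X)=Q_r(X)\cap\{t<t_X\}$. Throughout,
\[
\Om=\{x_n>\varphi(x',t)\},\qquad |\varphi(x',t)-\varphi(y',s)|\le m\,(|x'-y'|+|t-s|^{1/2}).
\]
We need the following notation.
\begin{itemize}
\item $\delta(X)=d(X,\pO)$ is the distance to the boundary and $\lambda(X)=x_n-\varphi(x',t)$ is the height. They satisfy $\delta\le\lambda\le(1+2m)\delta$.
\item $\Delta_r(P)=Q_r(P)\cap\pO$ for $P\in\pO$.
\item $\sigma$ is the image of $dx'\,dt$ on $\pO$. Thus $\sigma(\Delta_r(P))$ is comparable to $r^{n+1}$.
\item For $0<\kappa\le1$, the admissible poles form the set
\[
\Gamma_\kappa(P,r)=\{X\in\Om:\ t_X-t_P\ge16r^2,\ \ \kappa|x_X-x_P|\le(t_X-t_P)^{1/2}\}.
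\]
\end{itemize}

We fix a real measurable matrix $A$ on $\Om$, not necessarily symmetric, with
\[
|A|\le\Lambda,\qquad |\xi|_A^2:=A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2 .
\]
Let $\cL=\partial_t-\dv(A\nabla)+\fb\cdot\nabla$, where $\fb$ is locally bounded in $\Om$. Solutions, subsolutions and supersolutions are continuous functions with spatial gradient in $L^2_{\rm loc}$ that satisfy the equation or inequality weakly. We call $U$ \emph{nonpositive on} a set of boundary points if $\limsup U\le0$ at each of them. A property holds \emph{at early times} if it holds on $\{t\le t_0\}$ for some $t_0$.

\begin{defi}[Parabolic measure]
A parabolic measure for $\cL$ is a family $(\om^X)_{X\in\Om}$ of Borel measures on $\pO$, of mass at most one, with two properties. Each $\om^X$ is carried by $\{t\le t_X\}$. For every $f\in C_c(\pO)$, the function $X\mapsto\int f\,d\om^X$ solves $\cL u=0$ and extends continuously to $\overline\Om$ with boundary values $f$.
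\end{defi}

The next lemma collects classical results; see \cite{AS}, \cite[Ch.~VI]{Li} and \cite{Ny}.

\begin{lemma}[Classical facts]\label{l:facts}\mbox{}
\begin{itemize}
\item[1)] The positive part of a subsolution is a subsolution. A subsolution in a bounded open set $D\subset\Om$ that is nonpositive on $\partial D\cap\{t\le T\}$ is nonpositive in $D\cap\{t\le T\}$.
\item[2)] Suppose that $|\fb|\le M/h$ on the cylinders below. A subsolution in $Q_h(Y)$ satisfies
\[
U_+(Y)^2\le Ch^{-n-2}\int_{Q_h^-(Y)}U_+^2 .
\]
A nonnegative solution in $Q_{2Nh}(Y)$ satisfies $v(Z)\le C_Nv(Y)$ if $d(Y,Z)\le Nh$ and $t_Y-t_Z=h^2$. The constants depend only on $n,\Lambda,M$ and $N$.
\item[3)] Bounded families of solutions, with locally uniformly bounded right hand sides, are locally equicontinuous and have gradients bounded in $L^2_{\rm loc}$. In each domain $D_k=\{|x'|<k,\ 1/k<\lambda<k,\ |t|<k\}$, $k\ge2$, the Dirichlet problem is solvable for continuous data on the parabolic boundary.
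\item[4)] Let $\fb=0$. Then $\cL$ has a parabolic measure. For bounded $V$ with compact support in $\Om$, the equation $\cL g=V$ has a bounded solution in $C(\overline\Om)$ that vanishes on $\pO$ and at early times. If $0\le u\le1$ solves $\cL u=0$ in $\Om\cap Q_\rho(X)$ and vanishes on $\pO\cap Q_\rho(X)$, then
\begin{equation}\label{e:holder}
u(X)\le C(\delta(X)/\rho)^\alpha ,
\end{equation}
where $C$ and $\alpha>0$ depend only on $n,m,\Lambda$.
\end{itemize}
\end{lemma}

The maximum principle in 1) needs no bound on $\fb$ near $\partial D$. Indeed, in $\{t\le T\}$ the function $(U-\eps)_+$ vanishes outside a compact subset of $D$, so the energy inequality and Gronwall's lemma apply.

\section{Doubling of parabolic measure}\label{s:main}

We consider the two operators
\[
L_0=\partial_t-\dv(A\nabla)+b\cdot\nabla,\qquad L=L_0+B\cdot\nabla,
\]
under the following conditions.
\begin{enumerate}
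\item[(H1)] The field $b$ is measurable and $|b|\le M/\delta$.
\item[(H2)] $L_0$ has a parabolic measure $\om_0$, and there is $a\in(0,1)$ such that
\[
\om_0^X\big(\pO\cap Q_{\delta(X)/a}(X)\big)\ge a\qquad\text{for all }X\in\Om .
\]
\item[(H3)] The field $B$ is locally bounded in $\Om$, and there is a continuous function $w$ with $\nabla w\in L^2_{\rm loc}$ such that
\[
0\le w\le K,\qquad L_0w\ge|B|^2\quad\text{weakly in }\Om .
\]
\end{enumerate}
Condition (H2) is ampleness. It follows from the usual formulation, that $\om_0^X(\Delta_r(P))\ge c$ for $X\in\Om\cap Q_{cr}(P)$. For $b=0$ it always holds, by \eqref{e:holder} applied to $1-\int f\,d\om_0$ with a cutoff function $f$.

To interpret (H3), take $A=I$ and $b=0$. By It\^o's formula, the expected integral of $|B|^2$ along the diffusion, from any stopping time until exit, is at most $K$. So the stochastic integral of $B$ is a BMO martingale.

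We call a constant \emph{structural} if it depends only on $n,m,\Lambda,M,a$ and $K$. Local bounds for $B$ enter no estimate.

\begin{theo}\label{t:main}
Assume (H1), (H2) and (H3). Then $L$ has a unique parabolic measure $\om$. For all $P\in\pO$, $r>0$ and $X\in\Gamma_\kappa(P,r)$,
\begin{equation}\label{e:doubling}
\om^X(\Delta_{2r}(P))\le C\,\om^X(\Delta_r(P)),
\end{equation}
where $C$ depends only on $\kappa$ and the structural constants.
\end{theo}

The case $B=0$ answers the question in \cite{Ho}. A restriction on the pole such as $X\in\Gamma_\kappa(P,r)$ is needed even for the heat equation.

Our second result concerns the setting of \cite{HL}. Put
\[
\mathcal Nu(P)=\sup\{|u(X)|:d(X,P)<2\delta(X)\},\qquad B_*(X)=\esssup_{Q_{\delta(X)/4}(X)}|B| ,
\]
and consider the following conditions.
\begin{enumerate}
\item[(H4)] We have $b=0$, and there are $p\in(1,\infty)$ and $K_0$ such that $\|\mathcal Nu_0\|_{L^p(\sigma)}\le K_0\|f\|_{L^p(\sigma)}$ whenever $f\in C_c(\pO)$ and $u_0=\int f\,d\om_0$.
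\item[(H5)] For all $P\in\pO$ and $r>0$, we have $\int_{\Om\cap Q_r(P)}B_*^2\,\delta\,dX\le K_1r^{n+1}$.
\end{enumerate}

\begin{theo}\label{t:carleson}
Assume (H4) and (H5). Then (H3) holds, and so $L$ has a doubling parabolic measure. Moreover, for $X\in\Gamma_\kappa(P,r)$ and Borel sets $F\subset\Delta_r(P)$,
\begin{equation}\label{e:Ainfty}
\frac{\om^X(F)}{\om^X(\Delta_r(P))}\le C\Big(\frac{\sigma(F)}{\sigma(\Delta_r(P))}\Big)^\theta .
\end{equation}
The constants $C$ and $\theta>0$ depend only on $n,m,\Lambda,p,K_0,K_1$ and $\kappa$.
\end{theo}

Conditions (H1)--(H3) are in force in Sections \ref{s:bmo}--\ref{s:proof}.

\section{A priori estimates for BMO drifts}\label{s:bmo}

In \cite{AIR} a BMO coefficient is removed by Girsanov's theorem and restored by the reverse H\"older inequality. Since $A$ is only measurable, we express these two steps as one statement about subsolutions. Set
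\[
q=4e^{\Lambda K},\qquad \Psi[U]=U_+^q\exp\big(e^{\Lambda(K-w)}\big).
\]
Since $1\le e^{\Lambda(K-w)}\le q/4$, we have
\begin{equation}\label{e:psi}
U_+^q\le\Psi[U]\le2^qU_+^q .
\end{equation}

\begin{theo}[Change of drift]\label{t:change}
If $U$ is a subsolution of one of the operators $L_0$, $L$ in an open subset of $\Om$, then $\Psi[U]$ is a subsolution of the other.
\end{theo}

\begin{proof}
We may assume that $U\ge0$. Write $\Psi=\Psi[U]=F(U,w)$. The function $F$ is $C^2$, with $F_u\ge0$ and $F_w\le0$. If $L_0U\le f$ with $f\in L^2_{\rm loc}$, then, weakly,
\begin{equation}\label{e:chain}
L_0\Psi\le F_uf+F_w|B|^2-E,
\end{equation}
where
\[
E=F_{uu}|\nabla U|_A^2+F_{uw}(A\nabla U\cdot\nabla w+A\nabla w\cdot\nabla U)+F_{ww}|\nabla w|_A^2 .
\]
To see this, mollify the inequalities for $U$ and $w$ in time. Test them with $\phi F_u$ and $-\phi F_w$, evaluated at the mollified functions, where $0\le\phi\in C_c^\infty$, and subtract. The mollified functions converge locally uniformly and their gradients converge in $L^2_{\rm loc}$, so we may pass to the limit.

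On $\{U=0\}$ both $\nabla\Psi$ and the right hand side of \eqref{e:chain} vanish. On $\{U>0\}$ put
\[
\vartheta=e^{\Lambda(K-w)},\qquad y=q\nabla U/U,\qquad z=-\Lambda\vartheta\nabla w,\qquad \xi=y+z=\nabla\Psi/\Psi .
\]
Then $F_w=-\Lambda\vartheta\Psi$. Using $|y|_A^2\le2|\xi|_A^2+2|z|_A^2$ and $q\ge4\vartheta\ge4$, we find
\[
\frac E\Psi=|\xi|_A^2-\frac1q|y|_A^2+\frac1\vartheta|z|_A^2\ \ge\ \frac{|\xi|^2}{2\Lambda}+\frac{|z|^2}{2\Lambda\vartheta}.
\]
Young's inequality and $\vartheta\ge1$ therefore give
\begin{equation}\label{e:young}
|B|(|\xi|+|z|)\le\frac E\Psi+\frac\Lambda2(1+\vartheta)|B|^2\le\frac{E-F_w|B|^2}{\Psi}.
\end{equation}

If $L_0U\le0$, take $f=0$. Then $L\Psi\le\Psi B\cdot\xi+F_w|B|^2-E$. If $LU\le0$, take $f=-B\cdot\nabla U$. Then $L_0\Psi\le-\Psi B\cdot(\xi-z)+F_w|B|^2-E$. In both cases the right hand side is nonpositive by \eqref{e:young}.
\end{proof}

\section{A priori estimates on thin sets}\label{s:thin}

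We now show that a subsolution is small if it can be positive only near the boundary and during a short interval of time.

\begin{theo}[Thin sets]\label{t:thin}
For every $\eps>0$ there is $\eta\in(0,1)$, depending only on $\eps$ and the structural constants, with the following property. Let $X\in\Om$, $\rho>0$ and $s\in\R$. Let $U\le1$ be a subsolution of $L$ in $\Om\cap Q_\rho(X)$ that is nonpositive on $\pO\cap Q_\rho(X)$. Suppose that $U(Y)\le0$ for all $Y\in\Om\cap Q_\rho(X)$ satisfying
\begin{equation}\label{e:good}
t_Y\le t_X,\qquad \delta(Y)\ge\eta\rho,\qquad |t_Y-s|\ge\eta^3\rho^2 .
\end{equation}
Then $U(X)\le\eps$.
\end{theo}

We first prove an estimate for the auxiliary operator $L_0$.

\begin{lemma}\label{l:thin}
Let $\eta\le a/14$, and let $U$ be as in Theorem \ref{t:thin} with $L_0$ in place of $L$. Then $U(X)\le C\sqrt\eta$, with $C$ structural.
\end{lemma}

\begin{proof}
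Put $h=\eta\rho$. Consider a point $Y\in\Om\cap Q_{\rho/2}(X)$ with $t_Y\le t_X$ and $\delta(Y)\ge2h$. On $Q_h(Y)$ we have $\delta\ge h$, and hence $|b|\le M/h$. In $Q_h^-(Y)$ the function $U_+$ vanishes outside a time interval of length $2\eta^3\rho^2=2\eta h^2$. By Lemma \ref{l:facts}, 2),
\begin{equation}\label{e:top}
U(Y)\le C_1\sqrt\eta .
\end{equation}
This proves the lemma if $\delta(X)\ge2h$, so assume that $\delta(X)<2h$.

Let $\ell=2h/a$, $J=\lfloor a/(14\eta)\rfloor$ and $r_j=3j\ell$ for $1\le j\le J$. Then $r_J<\rho/2$. The compact sets
\[
S_j=\{P\in\pO:\ |d(P,X)-r_j|\le\ell\}
\]
are disjoint. Choose $f_j\in C_c(\pO)$ with $\one_{S_j}\le f_j\le1$ and disjoint supports, and put $u_j=\int f_j\,d\om_0$. If $d(Y,X)=r_j$ and $0<\delta(Y)\le2h$, then $\pO\cap Q_{\delta(Y)/a}(Y)\subset S_j$. So (H2) gives $u_j(Y)\ge a$.

Now consider the subsolution $U-C_1\sqrt\eta-u_j/a$ in
\[
D=\{Y\in\Om\cap Q_{r_j}(X):\ \delta(Y)<2h\}.
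\]
It is nonpositive on $\partial D\cap\{t\le t_X\}$. On $\pO$ this holds by assumption, on $\{\delta=2h\}$ by \eqref{e:top}, and on the rest of the boundary because $U\le1\le u_j/a$. The maximum principle yields
\[
U(X)\le C_1\sqrt\eta+u_j(X)/a\qquad(1\le j\le J).
\]
Since the supports are disjoint, $\sum_ju_j(X)\le1$. Averaging over $j$, we obtain
\[
U(X)\le C_1\sqrt\eta+\frac1{aJ}\le C_1\sqrt\eta+\frac{28\eta}{a^2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:thin}]
By Theorem \ref{t:change} and \eqref{e:psi}, Lemma \ref{l:thin} applies to $2^{-q}\Psi[U]$. Hence $U(X)\le2(C\sqrt\eta)^{1/q}$, and it remains to take $\eta$ small.
\end{proof}

A first consequence is a maximum principle on unbounded sets.

\begin{corollary}\label{c:PL}
Let $Q$ be a cylinder or the empty set, and let $\mu\ge0$. Let $U$ be a subsolution of $L$, bounded above, in an open subset of $\Om$ containing $\Om\setminus Q$. Suppose that $U$ is nonpositive on $\pO\setminus Q$ and at early times, and that $U\le\mu$ on $\Om\cap\partial Q$. Then $U\le\mu$ in $\Om\setminus Q$.
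\end{corollary}

\begin{proof}
Fix $\mu'>\mu$. Define $W=(U-\mu')_+$ in $\Om\setminus Q$ and $W=0$ in $\Om\cap Q$. This function vanishes near $\Om\cap\partial Q$, so it is a bounded subsolution in $\Om$. It also vanishes on $\pO$ and at early times.

Given $X\in\Om$ and $\eps>0$, take $s=t_X$, and take $\rho$ so large that $W=0$ for $t\le t_X-\eta^3\rho^2$. Theorem \ref{t:thin} gives $W(X)\le\eps(1+\sup W)$. Hence $W=0$.
\end{proof}

The corollary also applies to $L_0$, by taking $B=0$.

\section{Existence and lower bounds for parabolic measure}\label{s:lower}

\begin{theo}[Reverse H\"older inequality]\label{t:RH}
The operator $L$ has a unique parabolic measure $\om$. For all $X\in\Om$ and $0\le f\in C_c(\pO)$,
\begin{equation}\label{e:RH}
\int f\,d\om^X\le2\Big(\int f^q\,d\om_0^X\Big)^{1/q},\qquad
\int f\,d\om_0^X\le2\Big(\int f^q\,d\om^X\Big)^{1/q}.
\end{equation}
\end{theo}

\begin{proof}
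Let $f\in C_c(\pO)$ and $u_0=\int f\,d\om_0$. Solve $Lu_k=0$ in $D_k$ with $u_k=u_0$ on the parabolic boundary. Then $|u_k|\le\sup|f|$, and a subsequence converges locally uniformly to a solution $u$ of $Lu=0$ in $\Om$. By the maximum principle, $u\ge0$ if $f\ge0$, and $u=0$ for $t\le t_0$ if $f=0$ for $t\le t_0$.

To identify the boundary values, fix $c\in\R$ and a sign, and put
\[
\phi(y)=(\pm(y-c))_+^q,\qquad H=\phi(0)+\int\big(\phi(f)-\phi(0)\big)\,d\om_0 .
\]
Then $L_0H=0$, and $H=\phi(f)$ on $\pO$. Place the missing mass of $\om_0^X$ at an extra point where $f=0$. Jensen's inequality then gives $\phi(u_0)\le H$.

The function $\Psi[\pm(u_k-c)]$ is a subsolution of $L_0$ in $D_k$. By \eqref{e:psi} it is at most $2^qH$ on the parabolic boundary, and hence in $D_k$. In the limit,
\[
\phi(u)\le2^qH\quad\text{in }\Om .
\]
Taking $c=f(P)$ and both signs shows that $u(X)\to f(P)$ as $X\to P\in\pO$. Taking $c=0$ and $f\ge0$ gives $u^q\le2^q\int f^q\,d\om_0$.

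By Corollary \ref{c:PL}, $u$ is the only bounded solution with boundary values $f$ that vanishes at early times. So $f\mapsto u(X)$ is a positive linear functional of norm at most one. The Riesz theorem provides $\om^X$, and we have proved its uniqueness and the first inequality in \eqref{e:RH}.

For the second inequality, apply Corollary \ref{c:PL} to the subsolution $\Psi[u_0]-2^q\int f^q\,d\om$ of $L$, and use \eqref{e:psi}.
\end{proof}

\begin{theo}[Lower bound]\label{t:lower}
There is a structural exponent $\gamma>0$ with the following property. Let $P\in\pO$ and $r>0$. Let $v=\int f\,d\om$, where $f\in C_c(\pO)$ and $\one_{\Delta_{r/2}(P)}\le f\le1$. If $\rho\ge r$ and $0<\kappa\le1$, then
\begin{equation}\label{e:lower}
v(Y)\ge c_\kappa\Big(\frac{r\,\delta(Y)}{\rho^2}\Big)^\gamma
\qquad\text{for all }Y\in\Om\cap Q_\rho(P)\text{ with }t_Y-t_P\ge\kappa^2\rho^2 .
\end{equation}
Here $c_\kappa>0$ depends only on $\kappa$ and the structural constants.
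\end{theo}

It is essential that $\gamma$ does not depend on $\kappa$. Again we work with $L_0$ first. We write $[x',\lambda,t]$ for the point of height $\lambda$ above $(x',t)$.

\begin{lemma}\label{l:chain}
Let $v_0\ge0$ solve $L_0v_0=0$ in $\Om$, and let $N\ge1$ and $h>0$. If $Y,Z\in\Om$ satisfy
\[
\lambda(Y),\lambda(Z)\ge h/N,\qquad d(Y,Z)\le Nh,\qquad t_Y-t_Z\ge h^2/N,
\]
then $v_0(Z)\le C_Nv_0(Y)$, where $C_N$ depends only on $N,n,m,\Lambda,M$.
\end{lemma}

\begin{proof}
Join $Z$ to $Y$ by a segment in the coordinates $[x',\lambda,t]$, and cut it into $J\ge N^3$ equal pieces. Each piece has a duration $\tau$ with $Nh/J\le\sqrt\tau\le Nh/\sqrt J$. Its endpoints are therefore at distance at most $N_0\sqrt\tau$, where $N_0=2+4m$.

The whole segment has height at least $h/N$. So if $J$ is large in terms of $N$ and $m$, then $\delta\ge\sqrt\tau$ on the cylinders of radius $2N_0\sqrt\tau$ around these endpoints. Now apply Harnack's inequality $J$ times.
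\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Let $v_0=\int f\,d\om_0$ and $h=\kappa\rho/2$. Put $\ell=a\kappa r/(8+8m)$, and define
\[
P_j=[x_P',\,2^j\ell,\,t_P+4^j\ell^2],\qquad
Y_i=[x_Y',\,2^i\lambda(Y),\,t_Y-(4^i-1)\lambda(Y)^2]\qquad(i,j\ge0).
\]
Since $Q_{\delta(P_0)/a}(P_0)\subset Q_{r/2}(P)$, condition (H2) gives $v_0(P_0)\ge a$. Lemma \ref{l:chain} with $N=2+2m$ provides an exponent $\gamma_0>0$, independent of $\kappa$, such that
\[
v_0(P_j)\ge a\,2^{-\gamma_0j},\qquad v_0(Y)\ge2^{-\gamma_0i}v_0(Y_i).
\]

Let $j$ be the last index with $2^j\ell\le h$, and let $i$ be the first index with $2^i\lambda(Y)\ge h/2$. Then $2^j\le C\rho/r$ and $2^i\le\rho/\delta(Y)$. Both $P_j$ and $Y_i$ have height at least $h/2$, and their distance is at most $C\rho$. Moreover,
\[
t_{P_j}\le t_P+h^2,\qquad t_{Y_i}\ge t_Y-h^2\ge t_P+3h^2 .
\]
One more use of Lemma \ref{l:chain}, with $N$ depending on $\kappa$, gives $v_0(Y_i)\ge c_\kappa v_0(P_j)$. Thus $v_0$ satisfies \eqref{e:lower} with exponent $\gamma_0$.

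Finally, $f^q\le f$, so \eqref{e:RH} gives $v\ge2^{-q}v_0^q$. The theorem follows with $\gamma=q\gamma_0$.
\end{proof}

\section{Proof of the doubling property}\label{s:proof}

We prove a more general comparison, which will also give \eqref{e:Ainfty}.

\begin{lemma}\label{l:comp}
Let $P\in\pO$ and $r>0$. Let $U\le1$ be a subsolution of $L$ in $\Om\setminus\overline{Q_{2r}(P)}$ that is nonpositive on $\pO\setminus\overline{Q_{2r}(P)}$ and for $t\le t_P-4r^2$. Then
\[
U(X)\le C\,\om^X(\Delta_r(P))\qquad\text{for all }X\in\Gamma_\kappa(P,r),
\]
where $C$ depends only on $\kappa$ and the structural constants.
\end{lemma}

\begin{proof}
Choose $f\in C_c(\pO)$ with $\one_{\Delta_{r/2}(P)}\le f\le\one_{\Delta_r(P)}$, and put $v=\int f\,d\om$. It suffices to show that $U(X)\le Cv(X)$. Let $\gamma$ be given by Theorem \ref{t:lower}. Put $\eps=2^{-\gamma-1}$, and let $\eta$ be given by Theorem \ref{t:thin} for this $\eps$.

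\medskip
\emph{Step 1: iteration away from $P$.} Let $\rho_0=2\eta^{-3/2}r$ and $\rho_k=2^k\rho_0$. By \eqref{e:lower} with $\rho=3\rho_k$, there is a structural constant $c_1>0$ such that
\begin{equation}\label{e:c1}
v(Y)\ge c_12^{-\gamma k}\quad\text{if }Y\in\Om\cap Q_{3\rho_k}(P),\ \ \delta(Y)\ge\eta\rho_k,\ \ t_Y-t_P\ge\eta^3\rho_k^2 .
\end{equation}
Define $U_0=U$ and $U_{k+1}=U_k-2^{-k}v/c_1$. We claim that
\begin{equation}\label{e:out}
U_k\le\eps^k\quad\text{in }\Om\setminus Q_{\rho_k}(P).
\end{equation}
This is clear for $k=0$. Assume it for some $k$, and let $Z\in\Om$ satisfy $d(Z,P)=2\rho_k$. Then
\[
Q_{\rho_k}(Z)\subset Q_{3\rho_k}(P)\setminus Q_{\rho_k}(P).
\]
In this cylinder the subsolution $U_{k+1}$ is at most $\eps^k$, and it is nonpositive on $\pO$. At the points of the cylinder covered by \eqref{e:c1},
\[
U_{k+1}\le\eps^k-2^{-k}2^{-\gamma k}=0 .
\]
It is also nonpositive for $t\le t_P-\eta^3\rho_k^2$, because $\eta^3\rho_k^2\ge4r^2$.

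We may therefore apply Theorem \ref{t:thin} to $\eps^{-k}U_{k+1}$, with centre $Z$, radius $\rho_k$ and $s=t_P$. It gives $U_{k+1}(Z)\le\eps^{k+1}$. This holds at every point of $\Om\cap\partial Q_{\rho_{k+1}}(P)$, so Corollary \ref{c:PL} yields \eqref{e:out} for $k+1$.

Put $V=U-2v/c_1$. Then $V\le U_k$ for all $k$. From \eqref{e:out}, and from $U\le1$ when $\rho<\rho_0$, we obtain
\begin{equation}\label{e:decay}
V\le(2\rho_0/\rho)^\gamma\quad\text{in }\Om\setminus Q_\rho(P),\qquad\text{for every }\rho>2r .
\end{equation}

\emph{Step 2: iteration towards the pole.} The pole may be very close to $\pO$, so the error in \eqref{e:decay} cannot yet be absorbed into $v$. Fix $X\in\Gamma_\kappa(P,r)$, and let $R=(t_X-t_P)^{1/2}\ge4r$. Every $Y\in Q_{R/4}(X)$ satisfies
\[
t_Y-t_P>\tfrac{15}{16}R^2,\qquad \tfrac34R<d(Y,P)<2R/\kappa .
\]
Put $\mu=(8\rho_0/(3R))^\gamma$, a structural multiple of $(r/R)^\gamma$. By \eqref{e:decay} and \eqref{e:lower},
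\[
V\le\mu,\qquad v\ge c\,\mu\,(\delta/R)^\gamma\qquad\text{in }\Om\cap Q_{R/4}(X),
\]
where $c>0$ now depends on $\kappa$ as well.

Let $R_j=2^{-j-2}R$. There is $c_2>0$, with the same dependence, such that $v\ge c_2\mu2^{-\gamma j}$ at all points of $\Om\cap Q_{R/4}(X)$ where $\delta\ge\eta R_{j+1}$. Define $V_0=V$ and $V_{j+1}=V_j-2^{-j}v/c_2$. We claim that
\begin{equation}\label{e:in}
V_j\le\mu\eps^j\quad\text{in }\Om\cap Q_{R_j}(X).
\end{equation}
This holds for $j=0$. Assume it for some $j$. In $Q_{R_j}(X)$ the subsolution $V_{j+1}$ is then at most $\mu\eps^j$. It is nonpositive on $\pO$ and wherever $\delta\ge\eta R_{j+1}$. For $Z\in\Om\cap Q_{R_{j+1}}(X)$ we have $Q_{R_{j+1}}(Z)\subset Q_{R_j}(X)$. So Theorem \ref{t:thin}, with radius $R_{j+1}$ and any $s$, gives $V_{j+1}(Z)\le\mu\eps^{j+1}$. This proves \eqref{e:in}.

Evaluating \eqref{e:in} at $X$ and letting $j\to\infty$, we conclude that
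\[
U(X)\le(2/c_1+2/c_2)\,v(X). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Existence and uniqueness were shown in Theorem \ref{t:RH}. Let $f\in C_c(\pO)$ satisfy $0\le f\le\one_{\Delta_{2r}(P)}$. Then $U=\int f\,d\om$ meets the assumptions of Lemma \ref{l:comp}. Taking the supremum over such $f$ gives \eqref{e:doubling}.
\end{proof}

\section{Drifts satisfying a Carleson measure condition}\label{s:carleson}

We now assume (H4) and (H5). Since $b=0$, conditions (H1) and (H2) hold, and \eqref{e:holder} is available for $L_0$. Constants in this section may also depend on $p$, $K_0$ and $K_1$.

Let $\hat X$ be a boundary point nearest to $X$. Then $|u_0(X)|\le\mathcal Nu_0$ on $\Delta_{\delta(X)}(\hat X)$, so (H4) implies
\begin{equation}\label{e:Dp}
\Big|\int f\,d\om_0^X\Big|\le C\delta(X)^{-(n+1)/p}\|f\|_{L^p(\sigma)} .
\end{equation}

\begin{lemma}\label{l:pot}
Condition (H3) holds with $K\le C$.
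\end{lemma}

\begin{proof}
Choose a maximal disjoint family of cylinders $Q_{\delta_j/40}(Y_j)$, where $Y_j\in\Om$ and $\delta_j=\delta(Y_j)$. The cylinders $Q_j=Q_{\delta_j/8}(Y_j)$ form a locally finite cover of $\Om$. Put
\[
\beta_j=\delta_j^2\esssup_{Q_j}|B|^2 .
\]
On $Q_{\delta_j/40}(Y_j)$ we have $B_*^2\ge\beta_j\delta_j^{-2}$. Hence (H5) gives
\begin{equation}\label{e:pack}
\sum_{Y_j\in Q_\rho(P)}\beta_j\delta_j^{n+1}\le C\rho^{n+1}\qquad(P\in\pO,\ \rho>0).
\end{equation}
In particular $\beta_j\le C$, and $B$ is locally bounded.

Let $g_j$ be the solution of $L_0g_j=\delta_j^{-2}\one_{Q_j}$ from Lemma \ref{l:facts}, 4). Comparison with a function of $t$ alone, by Corollary \ref{c:PL}, gives $0\le g_j\le1$. Choose $f_j\in C_c(\pO)$ with $0\le f_j\le1$, equal to one on $\pO\cap Q_{2\delta_j/a}(Y_j)$ and supported in $Q_{3\delta_j/a}(Y_j)$. By (H2), $\int f_j\,d\om_0\ge a$ on $\overline{Q_j}$. Corollary \ref{c:PL} then shows that
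\begin{equation}\label{e:gj}
g_j\le a^{-1}\int f_j\,d\om_0\quad\text{in }\Om .
\end{equation}

Let $I$ be a finite set of indices, and put $w_I=\sum_{j\in I}\beta_jg_j$ and $K_I=\sup w_I<\infty$. Fix $X\in\Om$ and write $r=\delta(X)$. Let $I'$ consist of those $j\in I$ for which $Q_j$ meets $Q_{Rr}(X)$. The function $w_{I\setminus I'}$ solves $L_0u=0$ in $\Om\cap Q_{Rr}(X)$ and vanishes on $\pO$. By \eqref{e:holder}, we can fix $R$, independently of $I$ and $X$, so that
\[
w_{I\setminus I'}(X)\le K_I/2 .
\]

To estimate $w_{I'}(X)$, put $S=\sum_{j\in I'}\beta_jf_j$. Let $0\le G\in L^{p'}(\sigma)$, where $p'$ is conjugate to $p$, and let $G_j$ be the mean of $G$ over $\pO\cap Q_{3\delta_j/a}(Y_j)$. By \eqref{e:pack} and Carleson's embedding theorem,
\[
\sum_j\beta_j\delta_j^{n+1}G_j^{p'}\le C\|G\|_{L^{p'}(\sigma)}^{p'} .
\]
(The covering lemma gives the weak $(1,1)$ bound for $G\mapsto(G_j)$, and one interpolates with the $L^\infty$ bound.) All the points $Y_j$, $j\in I'$, lie in $Q_{Cr}(\hat X)$. So H\"older's inequality and \eqref{e:pack} yield
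\[
\int SG\,d\sigma\le C\sum_{j\in I'}\beta_j\delta_j^{n+1}G_j\le Cr^{(n+1)/p}\|G\|_{L^{p'}(\sigma)} .
\]
Thus $\|S\|_{L^p(\sigma)}\le Cr^{(n+1)/p}$. By \eqref{e:gj} and \eqref{e:Dp}, $w_{I'}(X)\le C$.

We have shown that $K_I\le K_I/2+C$, so $K_I\le2C$ for every $I$. By Lemma \ref{l:facts}, 3), the series $w=\sum_j\beta_jg_j$ converges locally uniformly to a bounded continuous function with $\nabla w\in L^2_{\rm loc}$. It satisfies
\[
L_0w=\sum_j\beta_j\delta_j^{-2}\one_{Q_j}\ge|B|^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:carleson}]
Doubling follows from Lemma \ref{l:pot} and Theorem \ref{t:main}. To prove \eqref{e:Ainfty}, let $f\in C_c(\pO)$ be nonzero with $0\le f\le\one_{\Delta_r(P)}$. Put
\[
\tau=r^{-n-1}\int f\,d\sigma,\qquad u_0=\int f\,d\om_0,\qquad u=\int f\,d\om .
\]
If $Y\in\Om\setminus Q_{2r}(P)$, then $u_0$ vanishes on $\pO\cap Q_r(Y)$. By \eqref{e:holder} and \eqref{e:Dp},
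\[
u_0(Y)\le C\min\Big\{\Big(\frac{\delta(Y)}r\Big)^\alpha,\ \Big(\frac r{\delta(Y)}\Big)^{(n+1)/p}\tau^{1/p}\Big\}\le C\tau^{\alpha/(\alpha p+n+1)} .
\]
Set $\theta=\alpha/(q(\alpha p+n+1))$. By \eqref{e:RH}, $u\le2u_0^{1/q}\le C\tau^\theta$ in $\Om\setminus Q_{2r}(P)$. Lemma \ref{l:comp}, applied to $u/(C\tau^\theta)$, gives
\[
u(X)\le C\tau^\theta\,\om^X(\Delta_r(P))\qquad\text{for }X\in\Gamma_\kappa(P,r).
\]
The denominator in \eqref{e:Ainfty} is positive by Theorem \ref{t:lower}. Letting $f$ decrease to $\one_F$ proves \eqref{e:Ainfty} for compact $F$. The general case follows by inner regularity.
\end{proof}

\noindent{\bf Example:}\\
We show that doubling can fail if the lower bound in (H2) is omitted. Let $\Om=\{x_n>0\}$, $A=I$ and $B=0$. For $k=1,2,\dots$ put
\[
b=-\frac{2e_n}{x_n+1/k}\qquad\text{when }100k-4<t<100k,
\]
and put $b=0$ at all other times. Then $|b|\le2/\delta$. The drift is bounded on each set $\{t\le T\}$, so the parabolic measure $\om$ exists and the classical maximum principle holds.

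Let $P_k=(0,100k-2)$ and $X_k=(e_n,100k+14)$, so that $X_k\in\Gamma_1(P_k,1)$. Between the times $100k$ and $100k+14$ the equation is the heat equation. Since $\Delta_2(P_k)$ extends up to time $100k+2$, we have $\om^{X_k}(\Delta_2(P_k))\ge c>0$, with $c$ independent of $k$.

On the other hand, $\psi_k=(1+kx_n)^{-1}$ is a solution for $100k-4<t<100k$ and equals one on $\pO$. Hence the function $X\mapsto\om^X(\Delta_1(P_k))$ is at most $\psi_k$ at time $100k$. Afterwards it is caloric, with zero boundary values. As $\psi_k\to0$ boundedly in $\{x_n>0\}$, we get $\om^{X_k}(\Delta_1(P_k))\to0$. So \eqref{e:doubling} fails.

\medskip
\noindent{\bf Remarks:}

1. Condition (H3) covers linearizations of equations with quadratic growth, the analogues of the differentiated equations in \cite{AIR}. Let $u$ be a bounded solution of $L_0u=H(X,\nabla u)$ with locally bounded gradient, where $|H(X,z)|\le\nu|z|^2$ and $|\partial_zH(X,z)|\le\nu|z|$. With $k=2\nu\Lambda$ we have
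\[
L_0e^{ku}\le-k\nu e^{ku}|\nabla u|^2 .
\]
So a multiple of $\sup e^{ku}-e^{ku}$ verifies (H3) for $B=-\partial_zH(X,\nabla u)$. Under (H1) and (H2), the linearized operator therefore has a doubling parabolic measure. The doubling constant depends on $u$ only through $\|u\|_\infty$.

2. For $B=0$, Theorem \ref{t:main} does not need Section \ref{s:bmo}. The BMO argument serves to remove the pointwise bound on the drift, and to treat Carleson drifts without assuming ampleness for $L$. We do not know whether (H5) implies doubling for every matrix $A$, that is, without the $L^p$ estimate in (H4).

\end{document}
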